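\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Clustered helical vortices by a moving truncation]
{Clustered helical vortices for the 3D Euler equation by a moving truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wan proved that the planar Dirichlet problem
\[
-\ep^2\dv(K(x)\nabla u)=(u-q|\ln\ep|)_+^p\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega
\]
has solutions with any prescribed number of bubbles gathering at a strict local maximum point of $q^2\sqrt{\det K}$. We give a short proof of their theorem which does not use a Lyapunov--Schmidt reduction. The nonlinearity is cut off outside discs of radius $O(\ep)$, and the centres of these discs are treated as additional variables of the energy. A linking argument gives a critical point, and stationarity with respect to the centres forces the cut-off to be inactive. Clustered helical Euler flows in an infinite cylinder follow as a direct consequence.
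\end{abstract}

\maketitle

\section{Introduction and main results}

The velocity $\mathbf v$ and the pressure $P$ of an ideal incompressible fluid in the cylinder $D=B_{R^*}(0)\times\R$, with outer normal $\mathbf n$, obey the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad \nabla\cdot\mathbf v=0&\text{in }D,\\
\mathbf v\cdot\mathbf n=0&\text{on }\partial D.
\end{cases}
\end{equation}
Fix $k>0$. A flow is helical without swirl if it is invariant under the screw motions generated by the field $(x_2,-x_1,k)$ and its velocity is orthogonal to this field. By the work of Ettinger and Titi \cite{ET}, such flows are described by the planar system
\begin{equation}\label{planar}
\begin{cases}
\partial_t\omega+\nabla^\perp\varphi\cdot\nabla\omega=0,\quad
\omega=-\dv(K_H\nabla\varphi)&\text{in }B_{R^*}(0),\\
\varphi=0&\text{on }\partial B_{R^*}(0),
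\end{cases}
\end{equation}
where $(y_1,y_2)^\perp=(y_2,-y_1)$ and
\[
K_H(x)=Id-\frac{x\otimes x}{k^2+|x|^2}.
\]
Namely, a classical solution of \eqref{planar} generates a helical solution of \eqref{euler}, given on $\{x_3=0\}$ by $(v_1,v_2)=(K_H\nabla\varphi)^\perp$ and $kv_3=x_1v_2-x_2v_1$.

The search for rigidly rotating solutions of \eqref{planar} with small vortex cores leads to the problem
\begin{equation}\label{main}
\begin{cases}
-\ep^2\dv(K(x)\nabla u)=(u-q|\ln\ep|)_+^p,&x\in\Omega,\\
u=0,&x\in\partial\Omega.
\end{cases}
\end{equation}
Throughout, $p>1$, the domain $\Omega\subset\R^2$ is smooth and bounded, and we assume:
\begin{enumerate}
\item[(K)] $K$ is a smooth field of symmetric positive-definite $2\times2$ matrices on $\overline\Omega$;
\item[(Q)] $q$ is smooth and positive on $\overline\Omega$.
\end{enumerate}

Euler flows in $\R^3$ concentrating near helices were constructed by D\'avila, del Pino, Musso and Wei \cite{DDMW}, and flows with several helices collapsing to one by Guerra and Musso \cite{GM}. For \eqref{main}, Cao and Wan found solutions concentrating at distinct points in \cite{CW1}, and clustered solutions in \cite{CW}. More recent results include the nearly parallel configurations of \cite{CW2} and the clusters in $\R^3$ with compactly supported cross-section of Averkiou, Musso and Yu \cite{AMY}. The usual approach to such problems is to correct an accurate approximate solution, by a finite-dimensional reduction or by gluing.

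The purpose of this paper is to give a direct proof of the main theorem of \cite{CW}.

\begin{theorem}[Cao--Wan \cite{CW}]\label{thm1}
Assume {\rm(K)} and {\rm(Q)}. Let $x_0\in\Omega$ be a strict local maximum point of $q^2\sqrt{\det K}$, and let $m\ge1$ be an integer. There are $\ep_0,R_1,R_2>0$ such that for each $\ep\in(0,\ep_0]$ one can find a solution $u_\ep$ of \eqref{main} and points $z_{1,\ep},\dots,z_{m,\ep}\in\Omega$ with the following properties.
\begin{enumerate}
\item As $\ep\to0$, every $z_{i,\ep}$ tends to $x_0$, and
\[
\frac1{\ep^2}\int_\Omega(u_\ep-q|\ln\ep|)_+^p\,dx\to2\pi m\,q(x_0)\sqrt{\det K(x_0)}.
\]
\item $|z_{i,\ep}-z_{j,\ep}|\ge|\ln\ep|^{-m^2-1}$ for $i\ne j$, and the set $A_\ep=\{u_\ep>q|\ln\ep|\}$ is contained in $\bigcup_{i}B_{|\ln\ep|^{-m^2-2}}(z_{i,\ep})$.
\item For every $i$,
\[
B_{R_1\ep}(z_{i,\ep})\subseteq A_\ep\cap B_{|\ln\ep|^{-m^2-2}}(z_{i,\ep})\subseteq B_{R_2\ep}(z_{i,\ep}).
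\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{CW} uses a $C^1$ expansion of Green's function, approximate solutions with implicitly defined parameters, the non-degeneracy of the limiting profile, uniform estimates for the linearized operator, and $C^1$ estimates of the correction term with respect to the centres. None of these is needed below. Green's function is required only up to a bounded error. The results we quote are the Sobolev embedding, standard linear elliptic estimates and the basic properties of the Brouwer degree.
\end{remark}

The proof runs as follows. We multiply the nonlinearity by $\sum_i\chi((x-z_i)/\ep)$, where $\chi$ is a fixed radial cut-off function, and regard the energy as a function of the pair $(Z,u)$, with $Z=(z_1,\dots,z_m)$. Concentration at scale $\ep$ is then built into the problem, so rough estimates suffice to find a critical point. The equation for $z_i$ says that the total force exerted by the $i$-th cut-off on its vortex core is zero. On the other hand, the core lies in a disc no larger than the one where $\chi=1$, so the cut-off can push it from one side only. Hence the cut-off does not act at all, and $u$ solves \eqref{main}.

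\begin{remark}
Several ingredients come from earlier work. The set of admissible centres, and the energy comparison which excludes its boundary, are modelled on \cite{CW} and on Wei, Ye and Zhou \cite{WYZ}. Modifying a nonlinearity outside fixed sets is a classical device \cite{DF,CLW}, as is the use of degree theory to link several bumps \cite{CR}. Estimating the energy through the vorticity belongs to the vorticity method, see Turkington \cite{Tu}. Section \ref{sec5} uses the method of moving planes \cite{GNN} in the integral form of Chen, Li and Ou \cite{CLO}. For Schr\"odinger equations, Byeon and Tanaka \cite{BT} obtained clusters without non-degeneracy by a different variational argument, and Cerami, Passaseo and Solimini \cite{CPS} confined bumps to balls and then optimized over the centres. What we believe to be new is the use of a cut-off with free centres, together with its removal by the balance of forces.
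\end{remark}

Theorem \ref{thm1} contains the application to the Euler equations given in \cite{CW}.

\begin{theorem}[Cao--Wan \cite{CW}]\label{thm2}
Let $R^*,k>0$, $m\ge1$, and let $\alpha,\beta\in\R$ be such that $q=\frac\alpha2|x|^2+\beta$ is positive on $\overline{B_{R^*}(0)}$. Suppose that $q^2\sqrt{\det K_H}$, as a function of $|x|\in[0,R^*)$, has a strict local maximum at $|x_0|$. Then for small $\ep$, \eqref{euler} has a $C^1$ helical solution whose planar vorticity $\omega_\ep$ rotates rigidly with angular velocity $\alpha|\ln\ep|$ and satisfies
\[
\int_{B_{R^*}(0)}\omega_\ep\,dx\to\frac{\pi km(\alpha|x_0|^2+2\beta)}{\sqrt{k^2+|x_0|^2}}\quad\text{as }\ep\to0.
\]
Moreover, there are points $z_{i,\ep}\to x_0$ for which {\rm(2)} and {\rm(3)} of Theorem \ref{thm1} hold with $\supp\omega_\ep(\cdot,0)$ in place of $A_\ep$.
\end{theorem}

Section \ref{sec2} sets up the truncated problem and Section \ref{sec3} solves it. In Section \ref{sec4} we locate the cores, and in Section \ref{sec5} we study their limiting shape. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec6} and \ref{sec7}.

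\section{The truncated problem}\label{sec2}

We write $B_t=B_t(0)$ and
\[
L=|\ln\ep|,\qquad\delta=\tfrac12L^{-m^2},\qquad a=\sqrt{\det K},\qquad\sigma=\frac p{p+1}<1.
\]
The parameter $\ep$ is always small. Constants $C$ and $O(1)$ depend only on the data and on the fixed choices made below.

The substitution $x=x_0+K(x_0)^{1/2}x'$ preserves the form of \eqref{main}, with the new matrix $K(x_0)^{-1/2}KK(x_0)^{-1/2}$. It divides both $a$ and areas by $a(x_0)$, and changes distances by bounded factors. We may therefore assume that
\[
x_0=0,\qquad K(0)=Id,
\]
and we put $q_0=q(0)$. Since $\ep\ll L^{-m^2-2}\ll L^{-m^2-1}\ll\delta$, Theorem \ref{thm1} follows, in the original variables, once we find solutions $u_\ep$ and points $z_{i,\ep}\to0$, at mutual distances at least $\delta$, such that
\begin{equation}\label{goal}
\bigcup_iB_{R_1\ep}(z_{i,\ep})\subseteq\{u_\ep>Lq\}\subseteq\bigcup_iB_{R_2\ep}(z_{i,\ep}),
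\qquad\frac1{\ep^2}\int_\Omega(u_\ep-Lq)_+^p\to2\pi mq_0.
\end{equation}

Fix $\theta>1$, $T>q_0$ and $R\ge1$ with
\begin{equation}\label{constants}
(m-1)\theta T^2<mq_0^2,\qquad R^2(q_0/16)^p>4q_0.
\end{equation}
Then fix $r\in(0,\frac14)$ so small that $\overline{B_{2r}}\subset\Omega$ and
\begin{equation}\label{r}
K\le\theta\,Id\ \text{ and }\ q<T\ \text{ on }\overline{B_{2r}},\qquad
q^2a<q_0^2\ \text{ on }\overline{B_{2r}}\setminus\{0\}.
\end{equation}
Finally, fix a smooth radial function $\chi$ on $\R^2$ which equals $1$ on $B_R$, vanishes outside $B_{2R}$, and has strictly negative radial derivative for $R<|y|<2R$. The admissible centres form the open set
\[
\Lambda=\{Z=(z_1,\dots,z_m)\in(B_r)^m:\ |z_i-z_j|>2\delta\text{ for }i\ne j\}.
\]

Give $H=H_0^1(\Omega)$ the Hilbert norm $\|u\|^2=\int_\Omega K\nabla u\cdot\nabla u$. With each pair $(Z,u)\in\R^{2m}\times H$ we associate
\begin{gather*}
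\psi=u-Lq,\qquad
\omega_i=\frac1{\ep^2}\chi\Big(\frac{x-z_i}\ep\Big)\psi_+^p,\qquad
\omega=\sum_i\omega_i,\\
\kappa_i=\int_\Omega\omega_i,\qquad N=\int_\Omega\psi\omega,\qquad
I(Z,u)=\frac12\|u\|^2-\frac N{p+1}.
\end{gather*}
Let $\G f=\int_\Omega G(\cdot,y)f(y)\,dy$ be the inverse of $-\dv(K\nabla\cdot)$ with zero boundary values. Since $p>1$ and $H\subset L^{p+1}(\Omega)$, the functional $I$ has a locally Lipschitz gradient on $\R^{2m}\times H$, given by
\begin{equation}\label{grad}
\nabla_uI=u-\G\omega,\qquad
\nabla_{z_i}I=\frac1{(p+1)\ep^3}\int_\Omega\nabla\chi\Big(\frac{x-z_i}\ep\Big)\psi_+^{p+1}\,dx.
\end{equation}
From $\int u\omega=N+L\int q\omega$ we obtain the identity
\begin{equation}\label{AR}
(p+1)I-\langle\nabla_uI,u\rangle=\frac{p-1}2\|u\|^2+L\int_\Omega q\omega.
\end{equation}

The following weak form of \cite[Lemma 3.1]{CW1} is all we need to know about $G$. We include its proof.

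\begin{lemma}\label{green}
Uniformly for $x\in\Omega$ and $y\in\overline{B_{2r}}$,
\[
G(x,y)=\frac1{2\pi a(y)}\ln\frac1{|x-y|}+O(1).
\]
\end{lemma}

\begin{proof}
The function $\Gamma(x)=-\frac1{2\pi a(y)}\ln|K(y)^{-1/2}(x-y)|$ is a fundamental solution of the constant coefficient operator $-\dv(K(y)\nabla\cdot)$. Hence $G(\cdot,y)=\Gamma+S$, where $S\in H^1(\Omega)$ solves
\[
-\dv(K\nabla S)=\dv F\ \text{ in }\Omega,\qquad S=-\Gamma\ \text{ on }\partial\Omega,\qquad F=(K-K(y))\nabla\Gamma.
\]
As $K$ is Lipschitz, $|F|\le C$. The maximum estimate for weak solutions \cite[Theorem 8.16]{GT} gives $\|S\|_{L^\infty}\le\sup_{\partial\Omega}|\Gamma|+C\|F\|_{L^\infty}\le C$. Finally, $|K(y)^{-1/2}(x-y)|$ is comparable to $|x-y|$.
\end{proof}

\begin{lemma}\label{potential}
For $(Z,u)\in\overline\Lambda\times H$, set
\[
c_j=\frac{\kappa_j}{2\pi a(z_j)},\qquad V(x)=\sum_jc_j\ln\frac1{|x-z_j|+\ep}.
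\]
Then
\[
-C\int_\Omega\omega\le\G\omega-V\le C\int_\Omega\omega+CN^\sigma\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
For $y\in\supp\omega_j$, the number $\max\{|x-y|,\ep\}$ is comparable to $|x-z_j|+\ep$, and $a(y)=a(z_j)+O(\ep)$. Lemma \ref{green} therefore gives
\[
G(x,y)=\frac1{2\pi a(z_j)}\ln\frac1{|x-z_j|+\ep}+\frac1{2\pi a(y)}\ln_+\frac\ep{|x-y|}+O(1).
\]
Integrate against $\omega_j$ and sum over $j$. The middle term is nonnegative. The supports of the $\omega_j$ are disjoint, so $\omega^{1+1/p}\le\ep^{-2/p}\psi\omega$, and H\"older's inequality yields
\[
\int_\Omega\ln_+\frac\ep{|x-y|}\,\omega(y)\,dy\le C\ep^{\frac2{p+1}}\big(\ep^{-\frac2p}N\big)^\sigma=CN^\sigma.\qedhere
\]
\end{proof}

\section{Solvability of the truncated problem}\label{sec3}

Define a reference configuration $Z^*\in\Lambda$ and a level $b$ by
\[
z_i^*=(i/L,0),\qquad b=\pi q_0^2\,(mL-m^2\ln L).
\]

\begin{lemma}\label{lower}
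If $\kappa_i(Z^*,u)=2\pi q_0$ for all $i$, then $I(Z^*,u)\ge b$.
\end{lemma}

\begin{proof}
Expanding $\|u-\G\omega\|^2\ge0$ gives $\frac12\|u\|^2\ge\int u\omega-\frac12\int\omega\,\G\omega$, that is,
\[
I\ge\int_\Omega\Big(Lq-\frac12\G\omega\Big)\omega+\sigma N.
\]
Here $c_j=q_0+O(1/L)$. Thus on $\supp\omega$ we have $Lq\ge q_0L-C$ and, by Lemma \ref{potential},
\[
\G\omega\le q_0L+(m-1)q_0\ln L+C+CN^\sigma.
\]
Since $\int\omega=2\pi mq_0$ and $\sigma N-CN^\sigma$ is bounded below for $N\ge0$, we get
\[
I\ge\pi q_0^2\big(mL-m(m-1)\ln L\big)-C\ge b.\qedhere
\]
\end{proof}

\begin{proposition}\label{exist}
There is $(Z,u)\in\overline\Lambda\times H$ such that $u=\G\omega$, $b\le I(Z,u)\le CL$, and either $Z\in\partial\Lambda$ or $\nabla_ZI(Z,u)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: test functions.} Let $\mathcal D=\Lambda\times(0,T)^m\subset\R^{3m}$. Define a continuous map $\gamma:\overline{\mathcal D}\to\overline\Lambda\times H$ by
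\[
\gamma(Z,t)=\Big(Z,\sum_it_iU_i\Big),\qquad U_i(x)=\ln_+\frac\delta{\max\{|x-z_i|,\ep\}}.
\]
The $U_i$ vanish outside the disjoint discs $B_\delta(z_i)$, and $\|U_i\|^2\le2\pi\theta L$. Hence
\[
I(\gamma(Z,t))\le\pi\theta L\sum_it_i^2-\frac N{p+1}\le CL.
\]
If $t_i=0$, then $\kappa_i=0$ and $I\le(m-1)\pi\theta T^2L<b$ by \eqref{constants}. If $t_i=T$, then $\psi\ge L/C$ on $B_\ep(z_i)$ by \eqref{r}, so that $\kappa_i\ge L^p/C$, $N\ge L^{p+1}/C$ and $I<0$. In summary, at $\gamma(Z,t)$,
\begin{equation}\label{faces}
t_i=0\ \Longrightarrow\ \kappa_i<2\pi q_0,\ I<b;\qquad\quad
t_i=T\ \Longrightarrow\ \kappa_i>2\pi q_0,\ I<b.
\end{equation}

\emph{Step 2: a descending flow.} Let $d(Z)=\operatorname{dist}(Z,\R^{2m}\setminus\Lambda)\le1$ and
\[
X=\big(d(Z)\nabla_ZI,\ \nabla_uI\big).
\]
The field $-X/(1+\|X\|)$ is bounded and locally Lipschitz, so it generates a global flow $\eta_\tau$ on $\R^{2m}\times H$. Along this flow,
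\begin{equation}\label{descent}
\dot I\le-\frac{\|X\|^2}{1+\|X\|},\qquad|\dot Z|\le d(Z)\,|\nabla_ZI|.
\end{equation}
By Gronwall's inequality, $d(Z)$ vanishes either everywhere or nowhere on an orbit. So $Z$ stays in $\Lambda$ if it starts there, and does not move if it starts on $\partial\Lambda$.

\emph{Step 3: linking.} Put
\[
\Phi(Z,u)=(Z-Z^*,\ \kappa_1-2\pi q_0,\dots,\kappa_m-2\pi q_0),\qquad
\Phi_\tau=\Phi\circ\eta_\tau\circ\gamma:\overline{\mathcal D}\to\R^{3m}.
\]
For $\tau\ge0$ the map $\Phi_\tau$ has no zero on $\partial\mathcal D$. Indeed, if $Z\in\partial\Lambda$, its first component remains equal to $Z-Z^*\ne0$. If some $t_i\in\{0,T\}$, then $I<b$ along the orbit, and Lemma \ref{lower} applies. Moreover, by the signs in \eqref{faces}, the linear homotopy from $\Phi_0$ to $(Z-Z^*,t_1-\frac T2,\dots,t_m-\frac T2)$ has no zero on $\partial\mathcal D$. Hence $\deg(\Phi_\tau,\mathcal D,0)=1$ for all $\tau\ge0$.

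By Lemma \ref{lower}, the compact sets $\{I\circ\eta_\tau\circ\gamma\ge b\}\subset\overline{\mathcal D}$ are therefore nonempty. They decrease as $\tau$ increases, so they have a common point. On the corresponding forward orbit $b\le I\le CL$, and by \eqref{descent} this orbit contains points $(Z_n,u_n)\in\overline\Lambda\times H$ with $X(Z_n,u_n)\to0$.

\emph{Step 4: compactness.} Here $\ep$ is fixed. By \eqref{AR}, $u_n$ is bounded in $H$. Along a subsequence, $Z_n\to Z$ and $u_n\to u$ in $L^{p+1}$, so $\omega(Z_n,u_n)$ converges in $L^{1+1/p}$. Then $u_n=\G\omega(Z_n,u_n)+o(1)$ converges in $H$. The limit satisfies $X(Z,u)=0$ and $b\le I(Z,u)\le CL$.
\end{proof}

\section{Energy expansion and location of the cores}\label{sec4}

From now on, $(Z,u)$ denotes a pair given by Proposition \ref{exist} for each small $\ep$.

\begin{proposition}\label{location}
As $\ep\to0$, we have $z_i\to0$ and $c_i\to q_0$ for every $i$. For small $\ep$, we have $\nabla_ZI(Z,u)=0$ and
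\begin{equation}\label{shape}
\psi=-c_i\ln\Big(1+\frac{|x-z_i|}\ep\Big)+O(1)\ \text{ in }B_\delta(z_i),\qquad
\psi<0\ \text{ in }\Omega\setminus\bigcup_iB_\delta(z_i).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: uniform bounds.} By \eqref{AR} and $I\le CL$, we have $\int\omega\le C$. Set
\[
\ell_{ij}=\ln\frac1{|z_i-z_j|}>0,\qquad\mu_i=L\big(c_i-q(z_i)\big)+\sum_{j\ne i}c_j\ell_{ij}.
\]
For $x\in B_\delta(z_i)$ and $j\ne i$, the number $|x-z_j|+\ep$ is comparable to $|z_i-z_j|$, and $L|q(x)-q(z_i)|\le C$. Since $u=\G\omega$, Lemma \ref{potential} gives
\begin{equation}\label{local}
-C\le\psi-\mu_i+c_i\ln\Big(1+\frac{|x-z_i|}\ep\Big)\le C+CN^\sigma\quad\text{in }B_\delta(z_i).
\end{equation}
The lower bound, used on $B_\ep(z_i)$, shows that $\pi(\mu_i-C)_+^p\le\kappa_i\le C$. Hence $\mu_i\le C$. The upper bound then gives $N=\int\psi\omega\le C+CN^\sigma$, and hence $N\le C$.

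\emph{Step 2: the centres.} Let $e_i=q(z_i)a(z_i)c_i$. Since $\|u\|^2=\int u\omega$ and $N\le C$,
\[
I=\frac L2\int_\Omega q\omega+O(1)=\pi L\sum_ie_i+O(1).
\]
The inequalities $I\ge b$ and $\mu_i\le C$ thus become
\begin{gather}
\sum_ie_i\ge mq_0^2-\frac{m^2q_0^2\ln L+C}L,\label{below}\\
e_i+\frac{q(z_i)a(z_i)}L\sum_{j\ne i}c_j\ell_{ij}\le q(z_i)^2a(z_i)+\frac CL\le q_0^2+\frac CL.\label{above}
\end{gather}
As $c_j\ell_{ij}\ge0$, they force $e_i\to q_0^2$ and $q(z_i)^2a(z_i)\to q_0^2$ for every $i$. By \eqref{r}, $z_i\to0$, and so $c_i\to q_0$. Summing \eqref{above} over $i$ and using \eqref{below}, we now find
\[
\sum_i\sum_{j\ne i}\ell_{ij}\le(1+o(1))\,m^2\ln L.
\]
A pair with $|z_i-z_j|=2\delta$ would contribute $\ell_{ij}+\ell_{ji}=2m^2\ln L$ to this sum, which is impossible. Therefore $Z\in\Lambda$, and $\nabla_ZI(Z,u)=0$.

\emph{Step 3: the cores.} Since $c_i>0$, the function $\psi$ is positive somewhere in $B_\delta(z_i)$, and \eqref{local} gives $\mu_i\ge-C$. So \eqref{local} is the first assertion of \eqref{shape}. Outside the discs $B_\delta(z_i)$, Lemma \ref{potential} gives $u\le C\ln L<Lq$.
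\end{proof}

\section{The limiting equation}\label{sec5}

\begin{lemma}\label{limit}
Let $w\in C^1(\R^2)$ be a weak solution of
\[
-\Delta w=\chi w_+^p\ \text{ in }\R^2,\qquad w=-q_0\ln(1+|y|)+O(1).
\]
Then $\{w\ge0\}\subset B_R(\xi)$ for some $\xi\in B_R$.
\end{lemma}

\begin{proof}
Let $\rho=\chi w_+^p$. A harmonic function of logarithmic growth is constant, so
\begin{equation}\label{newton}
w(y)=\frac1{2\pi}\int_{\R^2}\ln\frac1{|y-z|}\,\rho(z)\,dz+\text{const},\qquad\int_{\R^2}\rho=2\pi q_0.
\end{equation}
Let $\xi\in B_{2R}$ be the centre of mass of $\rho$.

\emph{Step 1: $\rho$ and $w$ are radial about $\xi$.} It suffices to prove that $\rho$ is symmetric about the line $\{y\cdot e=\xi\cdot e\}$ for each unit vector $e$ with $\xi\cdot e\ge0$. For $\lambda\ge0$, let $\Sigma_\lambda=\{y\cdot e>\lambda\}$, let $y^\lambda$ be the reflection of $y$ in $\partial\Sigma_\lambda$, and write $f^\lambda(y)=f(y^\lambda)$. In $\Sigma_\lambda$ we have $|y^\lambda|\le|y|$, and so $\chi\le\chi^\lambda$. Using \eqref{newton} and the fact that $w$ is bounded above, we obtain in $\Sigma_\lambda$
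\begin{gather}
\rho-\rho^\lambda\le C\chi\,(w-w^\lambda)_+,\label{mp1}\\
(w-w^\lambda)(y)=\frac1{2\pi}\int_{\Sigma_\lambda}\ln\frac{|y^\lambda-z|}{|y-z|}\,(\rho-\rho^\lambda)(z)\,dz.\label{mp2}
\end{gather}
The kernel in \eqref{mp2} is positive. In this step $C$ may depend on $w$.

Let $\lambda$ be the smallest number in $[\xi\cdot e,2R]$ such that $\rho\le\rho^\lambda$ in $\Sigma_\lambda$. It exists because this condition is closed and holds for $2R$. By the definition of $\xi$,
\begin{equation}\label{moment}
\int_{\Sigma_\lambda}(y\cdot e-\lambda)(\rho^\lambda-\rho)\,dy=2\pi q_0(\lambda-\xi\cdot e).
\end{equation}
Suppose that $\lambda>\xi\cdot e$. Then $\rho\not\equiv\rho^\lambda$, so $w<w^\lambda$ in $\Sigma_\lambda$ by \eqref{mp2}. By dominated convergence, the measure of
\[
E_\nu=\{y\in\Sigma_\nu\cap B_{2R}:\ w(y)>w^\nu(y)\}
\]
tends to $0$ as $\nu\uparrow\lambda$. If $E_\nu\ne\emptyset$, then \eqref{mp1} and \eqref{mp2} show that $M=\sup_{E_\nu}(w-w^\nu)>0$ satisfies
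\[
M\le CM\sup_{y\in B_{2R}}\int_{E_\nu}\ln\frac{4R}{|y-z|}\,dz\le CM|E_\nu|^{1/2}.
\]
So $E_\nu$ is empty for $\nu<\lambda$ close to $\lambda$. Then $\rho\le\rho^\nu$ in $\Sigma_\nu$ by \eqref{mp1}, contrary to the choice of $\lambda$. Hence $\lambda=\xi\cdot e$, and \eqref{moment} gives $\rho=\rho^\lambda$.

\emph{Step 2: the size of the core.} As a function of $t=|y-\xi|$, $w$ satisfies
\begin{equation}\label{radial}
-2\pi t\,w'(t)=\int_{B_t(\xi)}\rho.
\end{equation}
Thus $w$ is nonincreasing, $\{w>0\}=B_s(\xi)$ for some $s\in(0,\infty)$, and $w<0$ for $t>s$. It remains to show that $s<R$ and $|\xi|<R$.

Suppose first that $\xi\ne0$. In $B_s(\xi)$ the function $\chi=\rho/w^p$ is radial about both $0$ and $\xi$, so $\nabla\chi(y)$ is parallel to both $y$ and $y-\xi$. It therefore vanishes off a line, and hence in all of $B_s(\xi)$. So this disc misses the annulus $R<|y|<2R$. It meets $B_{2R}$ because $\rho\not\equiv0$, and thus lies in $\overline{B_R}$. This gives $s+|\xi|\le R$, as required.

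Suppose now that $\xi=0$. Then $\rho$ is radially nonincreasing, so for $t\le2R$ its mean over $B_t$ is at least its mean over $B_{2R}$. By \eqref{radial}, $-w'(t)\ge q_0t/(4R^2)$ for these $t$. If $s\ge R$, then $w(R)\ge0$, and integration gives $w\ge q_0/16$ on $B_{R/\sqrt2}$. Then $2\pi q_0=\int\rho\ge\frac12\pi R^2(q_0/16)^p$, which contradicts \eqref{constants}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec6}

Fix $i$, and put $w_\ep(y)=\psi(z_i+\ep y)$ for $|y|<\delta/\ep$. Then
\[
-\dv\big(K(z_i+\ep y)\nabla w_\ep\big)=\chi\,(w_\ep)_+^p+O(\ep^2L),\qquad
w_\ep=-c_i\ln(1+|y|)+O(1),
\]
by $u=\G\omega$ and \eqref{shape}. Since $c_i\to q_0>0$, the open sets $P_\ep=\{w_\ep>0\}$ lie in a fixed disc $B_{R_0}$. By interior $W^{2,4}$ estimates \cite[Theorem 9.11]{GT}, $w_\ep$ is bounded in $C^{1,1/2}$ on every fixed disc. Finally, by \eqref{grad}, the equation $\nabla_{z_i}I=0$ reads
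\begin{equation}\label{force}
\int_{P_\ep}w_\ep^{p+1}\,\nabla\chi\,dy=0.
\end{equation}

\begin{lemma}\label{inactive}
For all small $\ep$ we have $P_\ep\subset\overline{B_R}$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $\ep\to0$. Since $z_i\to0$ and $K(0)=Id$, a subsequence of $w_\ep$ converges in $C^1_{loc}(\R^2)$ to a function $w$ as in Lemma \ref{limit}. Let $\xi\in B_R$ be given by that lemma. Then $w<0$ on the compact set $\overline{B_{R_0}}\setminus B_R(\xi)$, so eventually
\[
P_\ep\subset B_R(\xi)\subset B_{2R}.
\]
Every $y\in P_\ep\setminus\overline{B_R}$ therefore satisfies $R<|y|<2R$ and
\[
2\,\xi\cdot y=|y|^2-|y-\xi|^2+|\xi|^2>0.
\]
Hence $\xi\cdot\nabla\chi<0$ on the nonempty open set $P_\ep\setminus\overline{B_R}$, whereas $\nabla\chi=0$ on $\overline{B_R}$. Taking the scalar product of \eqref{force} with $\xi$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
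By \eqref{shape} and Lemma \ref{inactive}, applied for each $i$,
\[
\{\psi>0\}\subset\bigcup_i\overline{B_{R\ep}(z_i)}.
\]
The cut-off equals $1$ on this set, so $\omega=\ep^{-2}\psi_+^p$ in all of $\Omega$. Thus $u_\ep=u$ is a weak solution of \eqref{main}, and a classical one by elliptic regularity. Moreover $\kappa_i=2\pi a(z_i)c_i\to2\pi q_0$, which gives the limit in \eqref{goal}.

For small $\ep$ we have $\int_{B_R}(w_\ep)_+^p=\kappa_i\ge\pi q_0$. So there is $y_{i,\ep}\in B_R$ with $w_\ep(y_{i,\ep})\ge(q_0/R^2)^{1/p}$. As $\nabla w_\ep$ is uniformly bounded on $B_{2R}$, we have $w_\ep>0$ on $B_{R_1}(y_{i,\ep})$ for some $R_1>0$ independent of $\ep$. The points $z_{i,\ep}=z_i+\ep y_{i,\ep}$ tend to $0$, and their mutual distances are at least $2\delta-2R\ep\ge\delta$. They satisfy the inclusions in \eqref{goal} with $R_2=3R$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec7}

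We first observe that the hypothesis forces $x_0=0$, so that no circle of maximum points has to be considered. With $\tau=|x|^2$ we have $\det K_H=k^2/(k^2+\tau)$ and
\[
\frac d{d\tau}\ln\Big(q^2\sqrt{\det K_H}\Big)=\frac{3\alpha\tau+4\alpha k^2-2\beta}{4q\,(k^2+\tau)}.
\]
Since $\beta=q(0)>0$, the numerator is negative if $\alpha\le0$. It is strictly increasing in $\tau$ if $\alpha>0$. In neither case is there a local maximum with $\tau>0$. Hence $x_0=0$, and this is a strict local maximum point in the plane. The same formula shows that the hypothesis holds exactly when $\beta>2\alpha k^2$, and in particular whenever $\alpha\le0$.

Let $u_\ep$ be given by Theorem \ref{thm1} with $K=K_H$ and $\Omega=B_{R^*}(0)$, and put $W=\ep^{-2}(u_\ep-Lq)_+^p$. Then $u_\ep\in C^2$ and $W\in C^1$. Denote by $\mathcal R_\vartheta$ the clockwise rotation through the angle $\vartheta$, and define
\[
\varphi_\ep(x,t)=u_\ep(\mathcal R_{-\alpha Lt}\,x),\qquad
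\omega_\ep(x,t)=W(\mathcal R_{-\alpha Lt}\,x).
\]
The operator $\dv(K_H\nabla\cdot)$ commutes with rotations, so $\omega_\ep=-\dv(K_H\nabla\varphi_\ep)$. The transport equation in \eqref{planar} reduces to $\nabla^\perp(u_\ep-Lq)\cdot\nabla W=0$, which holds because $W$ is a function of $u_\ep-Lq$. Thus $(\omega_\ep,\varphi_\ep)$ solves \eqref{planar} and generates a $C^1$ helical solution of \eqref{euler}. By Theorem \ref{thm1}, its circulation tends to $2\pi m\beta$, which is the stated value for $x_0=0$. Since $\supp W=\overline{A_\ep}$, the assertions on the support follow after enlarging $R_2$. \qed

\end{document}
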